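\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Sharp limits on the redshift and compactness of braneworld stars with arbitrary vacuum exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum around a static spherical star on a brane contains a free function. Limits on the mass-to-radius ratio $M/R$ and the surface redshift $Z$ have so far been found for particular choices of this function. We obtain limits that hold for all choices. If the mean effective density of the star is non-negative and does not increase outward, and the tangential pressure does not exceed the radial one, then
\[
1+Z<3\,e^{2\Phi_+},\qquad M<\tfrac23R+2M_+ .
\]
Here $M_+$ and $\Phi_+\le M_+/R$ are the proper mass and the Newtonian potential of the positive part of the exterior Weyl energy. The first inequality is optimal for every value of $\Phi_+$, and the second for every value of $M_+$. We also give optimal limits for anisotropic stars, and for stars whose interior Weyl stresses are completely unknown. When the exterior Weyl density is nowhere positive, the stars above have $Z<2$, and $M/R<2(3-\gamma)/9$ if the post-Newtonian parameter $\gamma$ lies between $0$ and $3/2$. Thus Buchdahl's limit $4/9$ holds for all such exteriors with $\gamma=1$. The limits $2/3$ and $1$, known for uniform stars in two special exteriors, hold in classes of exteriors that depend on a free function. A redshift above $2$ requires a definite amount of positive Weyl energy, but it does not require negative pressure.
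\end{abstract}

\section{Introduction}

The classical limits on the compactness of a static spherical star combine two facts. Equilibrium of the interior gives an inequality at the surface, and Birkhoff's theorem turns it into a statement about what a distant observer measures. For a perfect fluid whose density does not increase outward, the outcome is Buchdahl's $M/R<4/9$ and $Z<2$ \cite{Buchdahl}. For anisotropic matter with $\rho,p_r\ge0$ and $p_r+2p_\perp\le\Omega\rho$, it is Andr\'easson's sharp bound $Z\le2\Omega$ \cite{Andreasson,KS}.

On a Randall--Sundrum brane \cite{RS} the second fact is lost. The bulk Weyl tensor acts as a traceless source, and the only closed vacuum equation is ${}^{(4)}R=0$ \cite{SMS}. Its static spherical solutions depend on an arbitrary function \cite{VW,BDM}. The best known are the Reissner--Nordstr\"om-like metric \cite{DMPR} and the temporal and spatial Schwarzschild metrics \cite{GM,CFM}.

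Ponce de Leon \cite{PdL} matched a star of uniform effective density and isotropic effective pressure to each of these three. He found $M/R<1/2$, $2/3$ and $1$ for the temporal, spatial and Reissner--Nordstr\"om-like exteriors. He found $Z<2$ for the spatial exterior and no limit on $Z$ for the other two, and attributed the difference to negative surface pressure.

Other studies also fix the exterior or leave it aside. Uniform stars were treated in \cite{GM,HS}. Ovalle {\it et al} \cite{Ovalle} examined the influence of the exterior Weyl terms by matching a non-uniform star to two explicit metrics. Garc\'{\i}a-Aspeitia and Ure\~na-L\'opez \cite{GU} allowed a general decreasing density and bounded the mass inside the surface in terms of the surface pressure. That bound does not control the mass at infinity or the redshift, since both depend on the exterior. In general relativity, Hod \cite{Hod} bounded the local ratio $2m(r)/r$ for fields without a sharp boundary. We know of no sharp limit on $M/R$ or $Z$ for a general braneworld exterior. We therefore ask:

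\medskip

(1) Which limits on $Z$ and $M/R$ survive when neither the density profile nor the exterior is specified?

(2) What property of the exterior allows $Z>2$, and how much of it is needed for a given $Z$?

(3) Are the numbers $2/3$ and $1$ tied to the special metrics in which they were found?

(4) Can anything be said without assumptions on the Weyl stresses inside the star?

\medskip

Our method belongs to the phase-plane approach of Bondi \cite{Bondi} and of Karageorgis and Stalker \cite{KS}, and the interior estimates adapt those of \cite{Buchdahl,Andreasson}. The new part is the treatment of the exterior. We regard the Weyl density as a control, and construct two functions whose growth is bounded by its positive part, in the manner of verification functions in optimal control. As in \cite{PdL}, we work on the brane. The inequalities hold whatever the bulk may be, but we do not claim that the models which approach equality have a globally regular bulk.

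Section 2 gives the field equations, the restrictions that the interior places on the surface, and some comparison models. Section 3 establishes the optimal limits on $Z$, and section 4 those on $M$. Section 5 treats exteriors whose density, or density plus pressure, is non-positive, and returns to the three metrics of \cite{PdL}. Section 6 collects the answers.

\section{Field equations on the brane}

We set $G=c=1$ and $\Lambda_{(4)}=0$, and write the brane equations as Einstein's equations with an effective source \cite{SMS}. Its density and pressures are denoted by $\rho$, $p_r$ and $p_\perp$. The Weyl term does not contribute to the trace. For a perfect fluid of density $\rho_m$ and pressure $p_m$ on a brane of tension $\lambda$, the trace is \cite{GM}
\begin{equation}\label{trace}
\rho-p_r-2p_\perp=\rho_m-3p_m-\frac{\rho_m(\rho_m+3p_m)}{\lambda}.
\end{equation}
Outside the star it vanishes, and $\rho$ is the Weyl energy density.

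We use curvature coordinates,
\begin{equation}
ds^2=N^2dT^2-\frac{dr^2}{v^2}-r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad v^2=1-\frac{2m(r)}{r},
\end{equation}
with the surface at $r=R$. A subscript $b$ marks values there. The following assumptions hold throughout.
\begin{itemize}
\item $N>0$ is $C^1$ and piecewise $C^2$, and $v>0$ is continuous and piecewise $C^1$. This includes the usual matching conditions at $r=R$.
\item At the center $N(0)>0$, $N'=O(r)$ and $v=1+O(r^2)$.
\item At infinity $N\to1$, $r^2N'\to M$ and $m\to m_\infty$, with $M$ and $m_\infty$ finite.
\end{itemize}
Thus $M$ is the gravitational mass, $m_\infty$ is the ADM mass, and $Z=1/N_b-1$. The field equations are
\begin{equation}\label{einstein}
\begin{gathered}
m'=4\pi r^2\rho,\qquad 8\pi r^2p_r=v^2\Big(1+\frac{2rN'}{N}\Big)-1,\\
v\,(r^2vN')'=4\pi r^2(\rho+p_r+2p_\perp)N .
\end{gathered}
\end{equation}

Let a dot denote $d/d\tau$, where $d\tau=dr/(rv)$, and put
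\begin{equation}
g=\frac{rvN'}{N},\quad u=8\pi r^2\rho,\quad y=8\pi r^2p_r,\quad \sigma=4\pi r^2(\rho-p_r-2p_\perp).
\end{equation}
Then (\ref{einstein}) becomes $y=2vg+v^2-1$ together with
\begin{equation}\label{system}
\dot r=rv,\qquad \dot N=gN,\qquad \dot v=\tfrac12(1-v^2-u),\qquad \dot g=u-\sigma-vg-g^2 .
\end{equation}
Conversely, any piecewise continuous $u$ and $\sigma$ define a metric through (\ref{system}), as long as $v$ stays positive. The curve $(v,g)$ is continuous, and tends to $(1,0)$ both at the center and at infinity. Two combinations will recur:
\begin{equation}
t=\frac{g}{1+v},\qquad k=2v+g .
\end{equation}
The equation for $k$ does not contain $u$:
\begin{equation}\label{kdot}
\dot k=1-k^2+3kv-3v^2-\sigma=1-\tfrac14k^2-\tfrac34g^2-\sigma .
\end{equation}

A vacuum exterior has $\sigma=0$, with $u$ arbitrary. The inequalities of sections 3 and 4 need only
\begin{equation}\label{ext}
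\sigma\ge0\qquad\text{for } r>R ,
\end{equation}
while the models that show them to be optimal have $\sigma=0$ there. With $\rho^+=\max(\rho,0)$, $u^+=\max(u,0)$ and the proper volume $dV=4\pi r^2dr/v$, we define
\begin{equation}\label{budgets}
\begin{aligned}
M_+&=\int_{r>R}\rho^+dV=\frac12\int_{r>R}r\,u^+d\tau,\\
\Phi_+&=\int_{r>R}\frac{\rho^+}{r}\,dV=\frac12\int_{r>R}u^+d\tau .
\end{aligned}
\end{equation}
Clearly $\Phi_+\le M_+/R$. A bound containing one of these integrals is understood to be empty if the integral diverges.

\subsection{Stellar interior}

We consider three classes of interiors. Each restricts the surface point $(v_b,g_b)$.

\paragraph{Class I (Buchdahl stars):} Here $m/r^3$ is non-negative and non-increasing, and $p_\perp\le p_r$. This class contains the interiors of \cite{PdL}. From (\ref{system}),
\begin{equation}\label{buch}
\frac{d}{d\tau}\Big(\frac{vN'}{r}\Big)=N\Big[r\Big(\frac{m}{r^3}\Big)'+8\pi(p_\perp-p_r)\Big]\le0 ,
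\end{equation}
so $vN'/r\ge g_bN_b/R^2$ in the star. Also $v^2\le1-(1-v_b^2)r^2/R^2$. If $g_b>0$, integration gives
\[
N_b-N(0)\ge\frac{g_bN_b}{R^2}\int_0^R\frac{r\,dr}{\sqrt{1-(1-v_b^2)r^2/R^2}}=t_bN_b .
\]
Since $N(0)>0$, we have for either sign of $g_b$
\begin{equation}\label{classI}
t_b<1,\qquad v_b\le1 .
\end{equation}
This is Buchdahl's argument. For isotropic stars it is the surface inequality of \cite{GU}.

\paragraph{Class II (Andr\'easson stars):} Here $p_r+2p_\perp\le\Omega\rho$ for a constant $\Omega\ge1$. No sign is imposed on $\rho$ or $p_r$. Let $a=1+\Omega$ and $s=g-a(1-v)$. The hypothesis reads $u-\sigma\le au/2$, so
\[
\dot s\le\tfrac a2(1-v^2)-vg-g^2=-a\big(a-\tfrac12\big)(1-v)^2-\beta s\le-\beta s ,
\]
where $\beta=v+2a(1-v)+s$. Hence $s\exp\int_{\tau_b}^\tau\beta\,d\tau'$ is non-increasing. It tends to zero at the center, where $\tau\to-\infty$, $s\to0$ and $\beta\to1$. Therefore $s\le0$, which is the form taken here by the estimate of \cite{Andreasson,KS}. It gives $k\le a-(a-2)v$, and so
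\begin{equation}\label{classII}
k_b\le K,\qquad K=1+\Omega .
\end{equation}

\paragraph{Class III (arbitrary stars):} For any interior, let
\begin{equation}
\Delta=\max\Big\{0,\ \sup_{r<R}4\pi r^2(p_r+2p_\perp-\rho)\Big\}.
\end{equation}
By (\ref{trace}), this number involves only the real matter and the tension. Equation (\ref{kdot}) gives $\dot k\le1+\Delta-k^2/4$. Thus $k$, which starts from $2$, is decreasing wherever it exceeds $2\sqrt{1+\Delta}$. Consequently
\begin{equation}\label{classIII}
k_b\le K,\qquad K=2\sqrt{1+\Delta} .
\end{equation}
Below, $K\ge2$ has the value (\ref{classII}) or (\ref{classIII}), according to the class.

\subsection{Uniform stars and thin layers}\label{models}

Every point with $0<v_b\le1$ and $0\le t_b<1$ is the surface point of a star of class I. Take
\begin{equation}\label{uniform}
v^2=1-(1-v_b^2)\frac{r^2}{R^2},\qquad N=N_b\Big[1-\frac{g_b(R^2-r^2)}{R^2(v+v_b)}\Big].
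\end{equation}
Both $m/r^3$ and $vN'/r$ are constant, so the pressure is isotropic by (\ref{buch}). Moreover $N\ge N(0)=N_b(1-t_b)>0$. These are the uniform stars of \cite{PdL}.

For the other classes we use thin layers. Starting from $(v_0,g_0)$, set $u=J/\epsilon$ and $\sigma=(1-\Omega)u/2$ on a $\tau$-interval of length $\epsilon$, with $J<2v_0$. In the variable $\tau/\epsilon$, the system (\ref{system}) depends regularly on $\epsilon$. As $\epsilon\to0$, therefore, the changes in $\ln r$ and $\ln N$ vanish and the end point tends to
\begin{equation}\label{layer}
\big(v_0-\tfrac12J,\ g_0+\tfrac12(1+\Omega)J\big).
\end{equation}
In the layer $p_r+2p_\perp=\Omega\rho$. For $\Omega=1$ it is a solution of ${}^{(4)}R=0$, for either sign of $J$.

A flat core followed by a layer with $J$ just below $2$ is a star of class II with $(v_b,g_b)$ close to $(0,K)$. For class III, follow a flat core by a long interval with $u=\sigma=-\Delta$. There $g=0$ and $v$ approaches $K/2$. Then add a layer with $\Omega=1$ and $J$ just below $K$. In both classes, {\it the surface point can be brought arbitrarily close to $(0,K)$.}

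\subsection{Exterior with vanishing density}\label{free}

Where $1+2t>0$, define
\begin{equation}
F=N(1+2t),\qquad H=\frac{rg}{1+2t}=\frac{rNg}{F}.
\end{equation}
From (\ref{system}) we find
\[
\dot t=\frac{(2+t)u-2\sigma}{2(1+v)}-\frac g2(1+2t),\qquad \frac{d}{d\tau}(rNg)=rN(u-\sigma).
\]
It follows that
\begin{equation}\label{FH}
\frac{\dot F}{F}=\frac{(2+t)u-2\sigma}{(1+v)(1+2t)},\qquad
\dot H=r\,\frac{(1-t^2)u-\sigma}{(1+2t)^2}.
\end{equation}

Any solution with $g\ge0$ at some radius can be continued from there to infinity with $u=\sigma=0$. Then $m$ and $r^2vN'$ are constant, $v$ tends monotonically to $1$, and $N$ has a finite limit, which we normalize to $1$. This is the spatial Schwarzschild metric, or a limiting case of it. By (\ref{FH}), $F=1$ and $H=M$ throughout such a continuation.

\section{General exterior: surface redshift}

When $u=\sigma=0$ outside the star, $F=1$ gives $1+Z=1+2t_b$. For general $u$ we would like to integrate the first of equations (\ref{FH}). However, the coefficient of $u$ is unbounded, and $F$ may even vanish. We keep $F$ only where that coefficient is at most $1$, and replace it elsewhere.

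\subsection{A comparison function}

Let
\[
\kappa(w)=1+\frac{3w^2}{1+2w},\qquad \kappa'(w)=\frac{6w(1+w)}{(1+2w)^2}.
\]
This function maps $[0,\infty)$ increasingly onto $[1,\infty)$. Denote its inverse by $w(k)$. We cover the half-plane $v>0$ by the three regions
\[
D_1:\ k\ge\kappa(v),\qquad D_2:\ 1\le k\le\kappa(v),\qquad D_3:\ k\le1 ,
\]
and define
\begin{equation}\label{f}
f(v,g)=\begin{cases}
\ln(1+2t)&\text{in }D_1,\\[3pt]
\ln\dfrac{3}{1+2w(k)}+2w(k)-2v&\text{in }D_2,\\[8pt]
\ln3+\tfrac12(k-1)-2v&\text{in }D_3.
\end{cases}
\end{equation}
The inequality defining $D_1$ is equivalent to
\begin{equation}\label{D1}
1+2t\ge\frac{3}{1+2v}.
\end{equation}
On the curve $k=\kappa(v)$ we have equality in (\ref{D1}) and $w=v$. On the line $k=1$ we have $w=0$. Hence $f$ is continuous. Also $f(1,0)=0$. Since $w\le v$ in $D_2$,
\begin{equation}\label{fsmall}
f<\ln3\qquad\text{in }D_2\cup D_3 .
\end{equation}

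We now show that along any solution with $\sigma\ge0$
\begin{equation}\label{key}
\frac{d}{d\tau}(\ln N+f)\le u^+\qquad\text{almost everywhere}.
\end{equation}

In $D_1$ the left side is $\dot F/F$. By (\ref{D1}), the coefficient of $u$ in (\ref{FH}) satisfies
\[
0<\frac{2+t}{(1+v)(1+2t)}=\frac{1}{2(1+v)}\Big(1+\frac{3}{1+2t}\Big)\le1 .
\]
The term in $\sigma$ is non-positive, so (\ref{key}) holds there.

In $D_2$ and $D_3$ we have $f=\psi(k)-2v$, where
\[
\psi'=\frac{2(1+2w)}{3(1+w)}\quad\text{in }D_2,\qquad \psi'=\frac12\quad\text{in }D_3 .
\]
Equations (\ref{system}) and (\ref{kdot}) give
\begin{equation}
\begin{gathered}
\frac{d}{d\tau}(\ln N+f)=u-\psi'\sigma+E,\\
E=k-1-2v+v^2+\psi'\,(1-k^2+3kv-3v^2).
\end{gathered}
\end{equation}
In $D_2$ we substitute $k=\kappa(w)$. The coefficients of $v^2$, $v$ and $1$ in $E$ are
\begin{gather*}
1-3\psi'=-\frac{1+3w}{1+w},\qquad 3k\psi'-2=2w\,\frac{1+3w}{1+w},\\
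(k-1)\big[1-(1+k)\psi'\big]=-w^2\,\frac{1+3w}{1+w}.
\end{gather*}
Therefore
\[
E=-\frac{1+3w}{1+w}\,(v-w)^2\le0 .
\]
In $D_3$, where $k\le1$ and $v>0$,
\[
E=-\tfrac12\big[(1-k)^2+(4-3k)v+v^2\big]\le0 .
\]
Since $\psi'>0$, (\ref{key}) holds in these regions too.

The boundaries between the regions cause no difficulty. Each expression in (\ref{f}) is $C^1$ up to the boundary of its region, so $f$ is locally Lipschitz along a solution. Every $\tau$, with countably many exceptions, is a limit of other values for which the solution lies in the same $D_i$. At almost every $\tau$, the derivative is therefore given by one of the three computations above.

\subsection{Upper limits on $Z$}

We integrate (\ref{key}) from the surface to infinity, where $\ln N+f\to0$. This gives, for any interior,
\begin{equation}\label{masterZ}
\ln(1+Z)\le f(v_b,g_b)+2\Phi_+ .
\end{equation}
In class I we have $t_b<1$, so (\ref{f}) and (\ref{fsmall}) give $f(v_b,g_b)<\ln3$. In classes II and III we have $g_b=k_b-2v_b<K$, hence $t_b<K$ and $f(v_b,g_b)<\ln(1+2K)$. We have proved:

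\begin{result}\label{resZ}
For every exterior satisfying {\rm(\ref{ext})},
\begin{align}
1+Z&<3\,e^{2\Phi_+}\le3\,e^{2M_+/R}&&\text{in class I},\label{ZI}\\
1+Z&<(1+2K)\,e^{2\Phi_+}&&\text{in classes II and III}.\label{ZII}
\end{align}
\end{result}

In particular, a star of class I with $Z\ge2$ must be surrounded by positive Weyl energy of proper mass
\begin{equation}\label{cost}
M_+>\frac R2\,\ln\frac{1+Z}{3}.
\end{equation}

\subsection{Approach to the limits}\label{sharpZ}

We show that the bounds in terms of $\Phi_+$ are optimal for each value of $\Phi_+$, and that $1+Z<3e^{2M_+/R}$ is optimal for each value of $M_+/R$.

\paragraph{Dilute halos:} Fix $\Phi\ge0$. Take a star with $g_b>0$ and continue it with $u=\sigma=0$ to a large radius $L$. There $(v,g)=(v_L,g_L)$ is close to $(1,0)$. Next set $u=\epsilon$, $\sigma=0$ on a $\tau$-interval of length $2\Phi/\epsilon$, and then return to $u=0$. This vacuum exterior has $\Phi_+=\Phi$.

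In the halo, (\ref{system}) keeps $v$ between $v_L$ and $\sqrt{1-\epsilon}$, and keeps $0<g\le\max(g_L,\epsilon/\min v)$. So the coefficient of $u$ in $\dot F/F$ tends uniformly to $1$ as $L\to\infty$ and $\epsilon\to0$. Integrating (\ref{FH}), we obtain
\begin{equation}\label{halo}
1+Z\longrightarrow(1+2t_b)\,e^{2\Phi}.
\end{equation}
By section \ref{models}, $t_b$ can approach $1$ in class I and $K$ in the other classes. This proves the first claim.

\paragraph{Long throats:} Take the uniform star with $(v_b,g_b)=(\delta,1)$, which has $t_b<1$. Set $u=1-\delta^2$, $\sigma=0$ on a $\tau$-interval of length $\tau_0$, and $u=0$ beyond it. On that interval $v=\delta$ and $\dot g=1-\delta^2-\delta g-g^2$. As $\delta\to0$, we have $g\to1$ and $r\to R$ uniformly there. Hence $N$ grows by a factor tending to $e^{\tau_0}$, while $M_+/R\to\tau_0/2$. By section \ref{free}, the remaining region contributes a factor $1+2t\to3$. Thus $1+Z\to3e^{\tau_0}$, which proves the second claim. In particular, (\ref{cost}) cannot be improved.

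\paragraph{The role of the pressure:} For $\sigma=0$, equations (\ref{system}) give
\[
\dot y=(v-g)u-(v+g)y .
\]
In a dilute halo $u>0$ and $v>g$, so the condition $y\ge0$ is preserved. Start from an ordinary Schwarzschild interior, with $p_r(R)=0$. By (\ref{halo}) we obtain stars of arbitrarily large $Z$ with $p_r\ge0$ everywhere. Negative surface pressure accompanies the large redshifts in \cite{PdL}, but it is not needed in general. Positive exterior density is needed, by Result \ref{resZ}.

\section{General exterior: gravitational potential}

The quantity $H$ tends to $M$ at infinity. The coefficient of $ru$ in $\dot H$ lies between $0$ and $1$ when $0\le t\le1$, so we keep $H$ in that range and modify it elsewhere.

\subsection{A comparison function}

Define $Q=r\,q(v,g)$, where
\begin{equation}
q=\begin{cases}
0&\text{for }t\le0,\\[2pt]
\dfrac{(1+v)\,t}{1+2t}&\text{for }0\le t\le1,\\[8pt]
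\dfrac{k+2}{9}&\text{for }t\ge1 .
\end{cases}
\end{equation}
Since $k+2=(1+v)(2+t)$, the function $q$ is continuous. In the middle range $Q=H$, and (\ref{FH}) gives $\dot Q\le ru^+$. For $t\ge1$, equations (\ref{system}) and (\ref{kdot}) give
\[
\dot Q=\frac r9\big[(1+v)^2-g^2-\sigma\big]\le0 .
\]
The boundaries are handled as before, so $\dot Q\le ru^+$ almost everywhere. At infinity $Q\to\max(M,0)$. Hence, for any interior,
\begin{equation}\label{masterM}
M\le R\,q(v_b,g_b)+2M_+ .
\end{equation}

\subsection{Upper limits on $M$}

In class I we have $t_b<1$, so $q(v_b,g_b)<(1+v_b)/3\le2/3$. This can be refined when the ADM mass is known. We have $\dot m=rvu/2$, and $v<1$ wherever $m>0$. So the derivative of $\max(m,0)$ is at most $ru^+/2$, and $m_\infty\le m_b+M_+$. Therefore
\[
0<v_b^2\le1-\frac{2(m_\infty-M_+)}{R}.
\]

For classes II and III we use $(2+t)(1+2t)-9t=2(1-t)^2\ge0$. It shows that $q\le(k+2)/9$ for all $t\ge0$, and hence $q(v_b,g_b)\le(K+2)/9$. We have proved:

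\begin{result}\label{resM}
For every exterior satisfying {\rm(\ref{ext})}, a star of class I obeys
\begin{align}
M&<\frac23R+2M_+,\label{MI}\\
M&<\frac R3\left[1+\sqrt{1-\frac{2(m_\infty-M_+)}{R}}\,\right]+2M_+ ,\label{MIb}
\end{align}
and a star of class II or III obeys
\begin{equation}\label{MII}
M\le\frac{K+2}{9}\,R+2M_+ .
\end{equation}
\end{result}

\subsection{Approach to the limits}

These bounds are optimal for each value of $M_+/R$. We begin with $M_+=0$.

In class I, take a uniform star and continue it with $u=\sigma=0$. Then
\begin{equation}\label{SS}
\frac MR=\frac{(1+v_b)\,t_b}{1+2t_b},\qquad \frac{m_\infty}{R}=\frac{1-v_b^2}{2}.
\end{equation}
Letting $t_b\to1$ gives equality in (\ref{MIb}) in the limit, for any $m_\infty/R$ in $[0,1/2)$. Letting also $v_b\to1$ does the same for (\ref{MI}).

In classes II and III, take a star whose surface point is close to $(0,K)$. Just outside it, place a thin layer with $\Omega=1$ and $J=-2(K-1)/3$. This layer has negative density and ${}^{(4)}R=0$. By (\ref{layer}) it ends close to $\big((K-1)/3,\,(K+2)/3\big)$, where $t=1$. Continuing with $u=0$, we find that $M=H$ is as close as we wish to $(K+2)R/9$.

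Now fix $\mu>0$. In any of these models, set $u=2\mu/r$, $\sigma=0$ on a $\tau$-interval of unit length beginning at a large radius $L$, and $u=0$ beyond it. Then $M_+=\mu$. As $L\to\infty$, we have $u\to0$ and $(v,g)\to(1,0)$ uniformly on the interval. By (\ref{FH}) and $\dot m=rvu/2$, the masses $M$ and $m_\infty$ increase by $2\mu+o(1)$ and $\mu+o(1)$, respectively. So $M-2M_+$ and $m_\infty-M_+$ are unchanged in the limit, and the claim follows.

These models, and those of section \ref{sharpZ}, also show that the equation ${}^{(4)}R=0$ alone places no limit on $M/R$ or on $Z$. Some measure of the positive exterior energy has to enter.

\section{Exteriors with a definite sign}

\subsection{Non-positive Weyl density}

Suppose that $\rho\le0$ outside the star, so that $M_+=\Phi_+=0$. Let $M>0$ and put $\gamma=m_\infty/M$. This is the usual post-Newtonian parameter of the far field, and is unrelated to the $\gamma$ of \cite{PdL}. In class I, (\ref{MIb}) reads
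\[
\frac{3M}{R}-1<\sqrt{1-\frac{2\gamma M}{R}},
\]
and the quantity under the root is positive. If $M/R\ge1/3$, squaring gives $M/R<2(3-\gamma)/9$. If $M/R<1/3$, the same inequality holds trivially for $\gamma\le3/2$. Thus:

\begin{result}\label{resneg}
If $\rho\le0$ in the exterior, every star of class I has $Z<2$ and $M/R<2/3$. If moreover $M>0$, then
\begin{equation}\label{ppn}
\frac MR<\frac{2(3-\gamma)}{9}\quad\text{for }0\le\gamma\le\frac32,\qquad
\frac MR<\frac1{2\gamma}\quad\text{for }\gamma\ge\frac32 .
\end{equation}
\end{result}

Both bounds in (\ref{ppn}) are optimal at fixed $\gamma$. The models (\ref{SS}) have $\gamma=(1-v_b)(1+2t_b)/(2t_b)$. For $\gamma\le3/2$ we let $t_b\to1$, so that $v_b\to1-2\gamma/3$. For $\gamma>3/2$ we let $v_b\to0$, so that $t_b\to1/(2\gamma-2)<1$. The first expression in (\ref{ppn}) is the limiting potential found in \cite{PdL} for uniform stars in the spatial Schwarzschild exterior. We now see that no other star of class I, in any exterior with $\rho\le0$, can exceed it.

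For $\gamma=1$ we recover both of Buchdahl's limits, $Z<2$ and $M/R<4/9$, although the exterior need not be Schwarzschild. This case is suggested by the linearized Randall--Sundrum solution \cite{GT}. Far from the source, that solution has $\gamma=1$ and $N^2=1-(2M/r)(1+2\ell^2/3r^2)$, where $\ell$ is the bulk curvature radius. By (\ref{einstein}), this corresponds to $\rho=-M\ell^2/(2\pi r^5)<0$. We do not prove that a regular bulk preserves this sign near a compact star. If it does not, Results \ref{resZ} and \ref{resM} still apply.

There is also a version that makes no assumption about the interior Weyl stresses. If the stellar fluid satisfies $\rho_m-3p_m\ge\rho_m(\rho_m+3p_m)/\lambda$, then $\Delta=0$ and $K=2$. Every exterior with $\rho\le0$ then gives $M/R\le4/9$ and $Z<4$, for any $\gamma$.

\subsection{Non-positive $\rho+p_r$}

For $\sigma=0$, equations (\ref{system}) give
\begin{equation}
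\frac{d}{d\tau}\ln\frac Nv=\frac{u+y}{2v},\qquad
\frac{d}{d\tau}\big[r(1-v^2-vg)\big]=\frac{rg}{2}\,(u+y).
\end{equation}
Suppose that $\rho+p_r\le0$ outside the star. Then $N/v$ is non-increasing with limit $1$, so $N\ge v$. Since $N=1-M/r+o(1/r)$ and $v=1-m_\infty/r+o(1/r)$, it follows that $M\le m_\infty$.

Suppose also that gravity is nowhere repulsive for $r\ge R$, that is, $g\ge0$. Then $r(1-v^2-vg)$ is non-increasing, and its limit is $2m_\infty-M$. Thus:

\begin{result}\label{resone}
For any interior, and any vacuum exterior with $\rho+p_r\le0$ and $N'\ge0$,
\begin{equation}
M\le2m_\infty-M\le R\,(1-v_b^2-v_bg_b)<R .
\end{equation}
\end{result}

The limit $M/R=1$ is approached by the extremal Reissner--Nordstr\"om-like exterior $N=v=1-M/r$. It has $v_b=1-M/R$ and $g_b=M/R$, so it fits a uniform star for every $0<M/R<1$.

If both $\rho$ and $\rho+p_r$ are non-positive and $M>0$, then $\gamma\ge1$. In that case (\ref{ppn}) gives $M/R<4/9$ in class I.

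\subsection{The three special exteriors}

With $x=M/r$, the metrics studied in \cite{PdL} and their sources are as follows.

\begin{center}
\renewcommand{\arraystretch}{2.1}
\small
\begin{tabular}{|l|c|c|c|}\hline
& Temporal & Spatial & Reissner--Nordstr\"om-like\\ \hline
$N^2$ & $1-2x$ & $(b-1+v)^2/b^2$ & $1-2x+\eta x^2$\\ \hline
$v^2$ & $\dfrac{(1-2x)(2-3cx)}{2-3x}$ & $1-2bx$ & $1-2x+\eta x^2$\\ \hline
$u$ & $\dfrac{3(c-1)x^2}{(2-3x)^2}$ & $0$ & $\eta x^2$\\ \hline
$u+y$ & $-\dfrac{6(c-1)x(1-2x)}{(2-3x)^2}$ & $\dfrac{2(1-b)x}{N}$ & $0$\\ \hline
\end{tabular}
\end{center}

Result \ref{resneg} covers $c\le1$, every $b$, and $\eta\le0$. This explains why redshifts above $2$ occur only for $c>1$ or $\eta>0$. It also explains why they do not occur for $b>1$, even though the surface pressure is then negative. Result \ref{resone} covers the attractive exteriors with $c\ge1$, with $b\ge1$, or with any $\eta$. The limit $1/2$ of the temporal exterior is just the condition $N_b^2>0$, and so holds for any interior.

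For any interior with $g_b>0$, the constants are fixed by the surface point. Dropping the subscript $b$ on $v$, $g$, $k$ and $t$, we find
\begin{align*}
\text{temporal:}&& \frac MR&=\frac{g}{v+2g},& c&=\frac{(v+2g)(2-vk)}{3g};\\
\text{spatial:}&& \frac MR&=\frac{g}{1+2t},& b&=\frac{(1-v)(1+2t)}{2t};\\
\text{Reissner--Nordstr\"om-like:}&& \frac MR&=1-v^2-vg,& \eta\,\frac{M^2}{R^2}&=1-v^2-2vg .
\end{align*}
By (\ref{classI}) and (\ref{uniform}), each such surface point of class I is shared by a uniform star. The values of $(M/R,c)$, $(M/R,b)$ and $(M/R,\eta)$ reached by uniform stars are therefore all the values reached by these stars of class I.

As an illustration of Result \ref{resZ}, take $\eta=1$. Then $u=(1-v)^2$ and $\dot v=v(1-v)$, so $2\Phi_+=-\ln v_b-(1-v_b)$, while $1+Z=1/v_b$. The ratio of $1+Z$ to the bound $3e^{2\Phi_+}$ is $e^{1-v_b}/3$, which tends to $e/3\approx0.91$ as $M/R\to1$. The divergent redshift of this family grows at the largest rate that (\ref{ZI}) allows.

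\section{Summary and conclusions}

The effect of an arbitrary braneworld exterior on the largest possible redshift and mass of a star is governed by the two integrals (\ref{budgets}) of its positive Weyl density. The optimal limits are:

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}\hline
Interior & $\sup\,(1+Z)\,e^{-2\Phi_+}$ & $\sup\,(M-2M_+)/R$\\ \hline
Buchdahl & $3$ & $2/3$\\ \hline
$p_r+2p_\perp\le\Omega\rho$, $\ \Omega\ge1$ & $3+2\Omega$ & $(3+\Omega)/9$\\ \hline
Arbitrary, with given $\Delta$ & $1+4\sqrt{1+\Delta}$ & $2\big(1+\sqrt{1+\Delta}\big)/9$\\ \hline
\end{tabular}
\end{center}

The questions of the introduction have the following answers.

\begin{enumerate}
\item The limits in the table hold for every asymptotically flat vacuum exterior covered by curvature coordinates. Each remains optimal when $\Phi_+$, or $M_+/R$, is prescribed.

\item A Buchdahl star can have $Z\ge2$ only if the exterior contains positive Weyl energy. The least amount needed is given by (\ref{cost}). Negative surface pressure is neither necessary nor sufficient.

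\item The number $2/3$ is the limit for Buchdahl stars in all exteriors with $\rho\le0$, and it drops to $4/9$ when $\gamma=1$. The number $1$ is the limit for all stars in attractive exteriors with $\rho+p_r\le0$.

\item The last row of the table requires no information about the interior Weyl stresses, because $\Delta$ involves only the real matter and the brane tension.
\end{enumerate}

Since Results \ref{resZ} and \ref{resM} use only $p_r+2p_\perp\le\rho$ outside the surface, they also apply in general relativity to a star surrounded by radiation, collisionless matter or an electric field. On the brane, it remains to determine how large $\Phi_+$ and $M_+$ can be when the bulk is globally regular, as in the numerical solutions of \cite{Wiseman}. Any bound on these two numbers would give, through the table, a limit on $Z$ and $M/R$.

\end{document}
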